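\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\prd}{\textsc{Perfect Resilience Decision}}
\newcommand{\prs}{\textsc{Perfect Resilience Synthesis}}
\newcommand{\Kf}{\ensuremath{K_5\setminus e}}
\newcommand{\Kt}{\ensuremath{K_{3,3}\setminus e}}
\newcommand{\Ktf}{\ensuremath{K_{3,4}\setminus 2e}}
\newcommand{\sK}{subdivided~\ensuremath{K_{2,4}}}

\title{Perfect Network Resilience via Good Faces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network with target $t$ is \emph{perfectly resilient} if static rules, which see
only the in-port of a packet and the incident link failures, can deliver every packet
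whose source is still connected to $t$. Bentert and Schmid [STOC 2026] characterized
these networks by four forbidden rooted minors. They also showed that the property can
be decided in $O(n)$ time, and that rules in the form of priority lists can be computed
in $O(nm)$ time.

We give a short, self-contained proof of all these results. Call a face of a plane
graph \emph{good} if it contains $t$ or all neighbors of $t$. We show that a
2-connected network is perfectly resilient exactly when, after its separating links
are removed, it has a planar embedding with every node on a good face, and that the
choice of embedding does not matter. This one condition replaces the three graph
classes of the original proof. It is derived by comparing two bridges of a single
cycle, and it yields a linear-time decision algorithm that needs neither branch
decompositions nor minor testing.
\end{abstract}

\tableofcontents

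\section{Introduction}

A router that loses a link should redirect its traffic at once, before the rest of the
network learns of the failure. Local fast rerouting achieves this with rules that are
installed in advance and consult only what the router can see. The best one can ask of
such rules is \emph{perfect resilience}: delivery whenever the source and the target
remain connected. Feigenbaum, Godfrey, Panda, Schapira, Shenker, and
Singla~\cite{FGPSSS12} showed that some networks have no such rules. Later work
identified which networks do.
\begin{itemize}
\item Foerster, Hirvonen, Pignolet, Schmid, and Tr\'edan~\cite{FHPST21,FHPST22}
related the problem to graph minors, found two obstructions, and gave perfectly
resilient rules for networks that become outerplanar when the target is deleted.
\item Bentert and Schmid~\cite{BS26} found two further obstructions, proved that the
list is then complete, and obtained efficient algorithms. Their proof is long, and to
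our knowledge it is the only one so far.
\item Checking a \emph{given} set of rules is coNP-complete~\cite{BCHSS25}.
\end{itemize}

The model is as follows. We are given a simple undirected graph $G$ with $n$ nodes and
$m\ge1$ links, stored as adjacency lists, and a target node $t$. A set $F$ of links
fails, and the other links are \emph{live}. A \emph{forwarding pattern} tells each node
$v\ne t$ on which live incident link to send a packet, if it has such a link. The
choice may depend only on the failed links at $v$ and on the \emph{in-port}, which is
the link on which the packet arrived, or $\bot$ if the packet starts at $v$. The
pattern is \emph{perfectly resilient} if, for every $F$, a packet reaches $t$ from
every node connected to $t$ in $G\setminus F$. The rooted graph $(G,t)$ is perfectly
resilient if it has such a pattern. A pattern is \emph{skipping} if each node has, for
each in-port, an ordered list of its incident links and uses the first live one.

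The problem \prd{} asks whether $(G,t)$ is perfectly resilient. The problem \prs{} asks
in addition for a perfectly resilient pattern when there is one.

\subsection{Our Contribution}

We give new proofs of both main theorems of Bentert and Schmid~\cite{BS26}. The four
rooted graphs in the first theorem are defined in Section~\ref{sec:prelim}. We call
them the \emph{obstructions}.

\begin{maintheorem}\label{main:structure}
The perfectly resilient rooted graphs are exactly those with no rooted minor among
\Kf, \Kt, \Ktf, and the \sK.
\end{maintheorem}

\begin{maintheorem}\label{main:algo}
There is an $O(n)$-time algorithm for \prd. There is an $O(nm)$-time algorithm for
\prs{} that returns a skipping pattern on every perfectly resilient input.
\end{maintheorem}

Both follow from a characterization by faces (Theorem~\ref{thm:faces}). We assume no
earlier result on resilience, only the textbook facts listed in
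Section~\ref{sec:previous}.

\subsection{Our Methods}

As in~\cite{BS26}, we work on one 2-connected block at a time and first remove the
\emph{separating links}, whose two ends together disconnect the graph. The rest of the
argument differs in three ways.

\paragraph{Structure.}
The proof in~\cite{BS26} uses a decision tree with eleven outcomes to show that an
obstruction-free graph without separating links belongs to one of three classes.
We show instead that each of its nodes lies on a face containing $t$ or all neighbors
of $t$. If a node $z$ shares no face with $t$, then the faces around $z$ provide a
cycle separating the two. The obstructions are just what is needed to force all
neighbors of $t$ onto one segment of this cycle, and that segment shares a face with
$z$ (Section~\ref{sec:structure}).

\paragraph{Decision Problem.}
The face condition can be read off any planar embedding, and the separating links are
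chords of faces, which are easy to list. This replaces the grid-minor bound, the branch
decomposition, and the four minor tests of~\cite{BS26}. It also gives the direct
algorithm asked for in the conclusion of that paper.

\paragraph{Synthesis Problem.}
The proof in~\cite{BS26} routes each of the three classes separately. It then restores
the separating links one by one, maintaining a hierarchical embedding and giving some
links special priorities. We first draw back every separating link that fits into a
face that is not good. Each remaining link then has good faces on both sides of the
part it cuts off. Hence one rule, the right-hand rule with jumps, handles all graphs
and all separating links at once (Section~\ref{sec:support}).

\section{Discussion of Previous Results}\label{sec:previous}

\subsection{Perfect Resilience}

Lemmas~\ref{lem:minor} and~\ref{lem:orbit} are due to Foerster et al.~\cite{FHPST21},
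and the second has a precursor in~\cite{FGPSSS12}. The failure scenarios in
Proposition~\ref{prop:obstructions} follow~\cite{FHPST21,FHPST22} for the first two
obstructions and~\cite{BS26} for the other two. We include the proofs because they are
short. Failover routing along a face is also from~\cite{FHPST21}. Althoff and
Foerster~\cite{AF26} recently developed it further for rules that also see the source,
which is a different model.

The reductions to planar graphs and to blocks are as in~\cite{BS26}, and
Lemma~\ref{lem:separating} and Lemma~\ref{lem:shortcut}(a) have close counterparts
there. We also owe two ideas to that paper: removing the separating links, and letting
such a link bypass the part it cuts off, on one side for each direction of travel.
What is new here is the good-face condition, its proof, and the resulting routing
argument and decision algorithm.

\subsection{Planar Graphs}

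We use the following standard facts~\cite{Diestel,MT01}. A graph is planar if and only
if it has neither $K_5$ nor $K_{3,3}$ as a minor (Wagner's theorem). A planar graph has
at most $3n$ links and has a node of degree at most five. Every face of a 2-connected
plane graph is bounded by a cycle. In a connected plane graph, the boundary of a face
is traced by always leaving a node on the link that follows the arrival link in the
cyclic order. The blocks of a graph, and a planar embedding if there is one, can be
computed in linear time~\cite{HT73,HT74,MM96}.

Two of our arguments are classical. The first case in the proof of
Lemma~\ref{lem:cycle} is the analysis of overlapping bridges of a cycle~\cite{BM08}.
Lemma~\ref{lem:chords} uses an orientation of bounded out-degree, as in Chrobak and
Eppstein~\cite{CE91}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and rooted minors.}
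We write $G-X$ for the deletion of nodes and $G\setminus F$ for the deletion of links.
Components are treated as sets of nodes, and $N(X)$ is the set of nodes outside $X$
with a neighbor in $X$. A 2-connected graph has at least three nodes. A link $uv$ of a
2-connected rooted graph $(G,t)$ is \emph{separating} if $t\notin\{u,v\}$ and $G-u-v$
is disconnected. (Unlike in~\cite{BS26}, links at $t$ never count as separating.)

A \emph{rooted minor} of $(G,t)$ is obtained by deleting links, deleting nodes other
than the root, and contracting links. Contracting a link at the root produces the new
root. The obstructions, each rooted at $t$, are:
\begin{center}
\begin{tabular}{ll}
\Kf & all links on $\{t,u,v,w,z\}$ except $tz$;\\
\Kt & all links between $\{p,r\}$ and $\{q,u,v\}$, and the path $u,t,v$;\\
\Ktf & all links between $\{u,v\}$ and $\{p,q,x,t\}$, and the path $x,w,t$;\\
\sK & all links between $\{x,v\}$ and $\{p,q,r\}$, and the path $x,u,t,v$.
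\end{tabular}
\end{center}
Each of them is 2-connected and has no separating link.

\paragraph{Faces and corners.}
Let $P$ be a 2-connected plane graph with root $t$. A face is \emph{good} if its
boundary contains $t$ or contains all neighbors of $t$, and \emph{bad} otherwise. The
embedding is \emph{good} if every node lies on a good face.

A \emph{corner} $(v;g,h)$ consists of a node $v$ and two links $g,h$ at $v$ such that
$h$ directly follows $g$ in counterclockwise order. We call it the corner \emph{after}
$g$ at $v$. Each corner lies in one face. Given a set $F$ of failed links, a
\emph{probe} of $h$ moves from $(v;g,h)$ to the corner after $h$ at the other end of
$h$ if $h\notin F$, and to the corner after $h$ at $v$ if $h\in F$. Repeated probing is
the \emph{right-hand walk} in $P\setminus F$.

Suppose that this walk starts at a corner in the face $\varphi$ of $P$, and let $K$ be
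the component of $P\setminus F$ in which it starts. The walk traces the boundary of the
face of $K$ that contains $\varphi$. In particular,
\begin{equation}\label{eq:walk}
\text{the right-hand walk visits every node of $K$ that lies on $\varphi$.}
\end{equation}

\section{One Structure Supporting Perfect Resilience}\label{sec:support}

A \emph{frame} of $(G,t)$ is a 2-connected spanning subgraph $P$ of $G$, with a good
embedding, such that every link $uv$ of $G$ outside $P$ has these properties:
\begin{itemize}
\item $uv$ is separating in $G$, and $P-u-v$ has the same components as $G-u-v$;
\item every face of $P$ containing both $u$ and $v$ is good.
\end{itemize}
The links outside $P$ are the \emph{shortcuts}. None of them is incident to $t$. We
show that a frame yields a perfectly resilient skipping pattern.

For each shortcut $e=uv$, fix a component $A_e$ of $G-u-v$ that does not contain $t$.
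It contains no neighbor of $t$ either. Let $L_e$ be the set of links of $P$ with an end
in $A_e$, so that $|L_e|\ge2$. A corner $(x;g,h)$ of $P$ is \emph{inside} $e$ if both
$g$ and $h$ are in $L_e$. It is an \emph{entry} of $e$ if only $h$ is, and an
\emph{exit} of $e$ if only $g$ is.

\begin{lemma}\label{lem:shortcut}
Let $e=uv$ be a shortcut.
\begin{enumerate}
\item[(a)] For every shortcut $f$, the sets $L_e$ and $L_f$ are nested or disjoint.
\item[(b)] There is exactly one entry and one exit of $e$ at each of $u$ and $v$, and
there are no others.
\item[(c)] Both exits of $e$ lie in good faces. If no link of $L_e$ fails, then the
right-hand walk leads from the entry at one end of $e$, through nodes of $A_e$, to the
exit at the other end.
\item[(d)] Both $L_e$ and $E(P)\setminus L_e$ contain a $u$-$v$-path.
\end{enumerate}
\end{lemma}

\begin{proof}
As $P$ is 2-connected, each component of $P-u-v$ is adjacent in $P$ to both $u$ and
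$v$. This gives~(d). It also shows that $P-A_e$, $P-A_e-u$, and $P-A_e-v$ are
connected.

(a) Let $f=xy$. If $x\in A_e$, then $y\in A_e\cup\{u,v\}$. So $P-A_e-x-y$ is one of the
three connected graphs above. It contains $t$, and therefore $A_f\subseteq A_e$. The
case $y\in A_e$ is symmetric. If $x,y\notin A_e$, then $A_e$ lies in one component of
$G-x-y$. If that component is $A_f$, then $L_e\subseteq L_f$, and otherwise
$L_e\cap L_f=\emptyset$.

(b) The nodes that meet links both in and outside $L_e$ are exactly $u$ and $v$. Any
two links of $L_e$ at $u$ extend through $A_e$ to a cycle. The connected graph
$P-A_e-u$ avoids this cycle and so lies on one side of it. Hence the links of $L_e$ are
consecutive around $u$, and likewise around $v$.

(c) The cycle bounding the face at an entry or exit has links both in and outside
$L_e$, and it can switch between the two kinds only at $u$ and $v$. It thus consists of
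a $u$-$v$-path in $L_e$ and a $u$-$v$-path outside $L_e$. Both claims follow.
\end{proof}

\begin{proposition}\label{prop:routing}
A rooted graph with a frame has a perfectly resilient skipping pattern.
\end{proposition}

\begin{proof}
Fix a failure set $F$ and a source $s\neq t$ connected to $t$ in $G\setminus F$. We
place a token on a corner at $s$ in a good face and move it forever, treating $t$ like
any other node. If the current corner is an entry of some live shortcut, then the token
takes the live shortcut $f$ with this entry for which $|L_f|$ is largest, and
\emph{jumps} to the exit of $f$ at its other end. Otherwise the token makes a probe.

These moves can be written as priority lists. At a node $v\neq t$, assign a corner to
each in-port: to a link $g$ of $P$ the corner after $g$, to a shortcut its exit at $v$,
and to $\bot$ a fixed corner in a good face, which is where a token starts. Go once
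around $v$ from the assigned corner. At each corner $(v;g,h)$, list the shortcuts $f$
with this entry by decreasing $|L_f|$, and then list $h$. By
Lemma~\ref{lem:shortcut}(b), each link at $v$ is listed once. Finally, move the link
$vt$ to the front if it exists. A packet now follows the token until it meets a live
link to $t$, which it takes. So it suffices to show that the token visits $t$ or a node
with a live link to $t$.

\emph{Step 1: the token never enters the inside of a live shortcut.}
Let the \emph{span} $M$ of a move be $\{h\}$ for a probe of $h$, and $L_f$ for a jump
along $f$. The move leads from a corner $(v;g,h)$ with $g\notin M$ and $h\in M$ to a
corner $(v';g',h')$ with $g'\in M$ and $h'\notin M$. For every live shortcut $e$ we
claim:
\begin{itemize}
\item[$(*)$] If $M\subsetneq L_e$, then the move starts inside $e$ and ends inside $e$
or at an exit of $e$. Otherwise it neither starts nor ends inside $e$.
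\end{itemize}
In the first case $h,g'\in L_e$. The starting corner is not an entry of $e$, since from
there the token would jump with a span of size at least $|L_e|$. In the second case,
Lemma~\ref{lem:shortcut}(a) gives $M\supseteq L_e$ or $M\cap L_e=\emptyset$, so
$g,h'\notin L_e$ or $h,g'\notin L_e$, respectively. This proves~$(*)$.

By~$(*)$, the set of live shortcuts that have the token inside can only shrink.
Consider the first moment at which this set has its final value. The token is then at
its starting corner or at an exit, and hence in a good face $\varphi$. From now on we
consider only the moves after this moment.

\emph{Step 2: we repair the failures that the token does not see.}
Let $F'\subseteq F$ consist of the failed links that are probed, and let $K$ be the
component of $P\setminus F'$ containing the token's position at the chosen moment. For
a live shortcut $e$, the token is always inside $e$ or never. By~$(*)$, either all
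probed links are in $L_e$ or none is. By Lemma~\ref{lem:shortcut}(d), the ends of $e$
are thus connected in $P\setminus F'$. Since the token crosses only live links, it
follows that $K$ contains every node connected to $s$ in $G\setminus F$. In particular,
$K$ contains $t$ and the last node before $t$ on a live $s$-$t$-path. As $\varphi$ is
good, one of these two nodes lies on $\varphi$. Call it $y$.

\emph{Step 3: the token visits $y$.}
By~\eqref{eq:walk}, the right-hand walk in $P\setminus F'$ that starts at the token's
corner visits $y$. Each probe of the token is also a step of this walk. If the token
jumps along $f$, then it is not inside $f$ at that time, and hence at no time. Thus
$F'\cap L_f=\emptyset$. By Lemma~\ref{lem:shortcut}(c), the walk leads from the same
entry to the same exit and meets only nodes of $A_f$ in between. So the token follows
the walk and omits only nodes in sets $A_f$. None of these sets contains $y$, which is
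$t$ or a neighbor of $t$.
\end{proof}

\section{Four Structures Inhibiting Perfect Resilience}\label{sec:inhibit}

We now prove the easier direction of Main Theorem~\ref{main:structure}.

\begin{lemma}[\cite{FHPST21}]\label{lem:minor}
Perfect resilience is preserved by taking rooted minors.
\end{lemma}

\begin{proof}
To delete a link, or all links at a node, treat them as failed. To contract a link
$xy$, first delete links so that $x$ and $y$ have no common neighbor, and then run the
pattern with $xy$ live. If $t\in\{x,y\}$, then the packet reaches the new root no later
than it reached the old one. Otherwise the merged node sees all failures at $x$ and
$y$, so it can simulate the packet until it leaves $\{x,y\}$. A packet starting at the
merged node is simulated from $x$.
\end{proof}

Fix a perfectly resilient pattern, a node $v\ne t$, and a set $X$ of neighbors of $v$
with $t\notin X$. Let $\sigma_v\colon X\to X$ be the map from in-ports to out-ports
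that $v$ applies when exactly its links to $X$ are live. Call $y\in X$ \emph{relevant}
if some $y$-$t$-path avoids $v$ and $X\setminus\{y\}$.

\begin{lemma}[\cite{FHPST21}]\label{lem:orbit}
For each $x\in X$, the sequence $x,\sigma_v(x),\sigma_v^2(x),\dots$ contains every
relevant node.
\end{lemma}

\begin{proof}
Let $y$ be relevant. Keep live only the links from $v$ to $X$ and a $y$-$t$-path as in
the definition, and start a packet at $x$. Each node of $X\setminus\{y\}$ must return
the packet to $v$, and $t$ can be reached only through $y$.
\end{proof}

In particular, $\sigma_v$ is a cyclic permutation if all of $X$ is relevant. If
$X=\{x,y\}$ and the graph is 2-connected without separating links, then both nodes are
relevant, so $v$ passes a packet from either one to the other.

\begin{proposition}\label{prop:obstructions}
A perfectly resilient rooted graph has no obstruction as a rooted minor.
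\end{proposition}

\begin{proof}
By Lemma~\ref{lem:minor}, it suffices to refute a perfectly resilient pattern on each
obstruction. In each case we give failures under which a packet loops although its
source is connected to $t$. Nodes with two live links pass the packet on, as just
noted.

\emph{\Kf.} With no failure at $z$, all its neighbors are relevant. By symmetry, a
packet starting at $z$ goes to $u$, and $\sigma_z=(u\,v\,w)$. Fail $ut,wt,uv,wv$. The
packet loops through $z,u,w,z,u,\dots$

\emph{\Kt.} Let no link at $q$ or $p$ fail. By symmetry, a packet starting at $q$ goes
to $p$. There $u$ and $v$ are relevant, so $\sigma_p(q)\ne q$, and by symmetry
$\sigma_p(q)=u$. Fail $ut,rv$. The packet loops through $q,p,u,r,q,p,\dots$

\emph{\Ktf.} With no failure at $x$, all its neighbors are relevant, and by symmetry
$\sigma_x=(w\,u\,v)$. If $ut$ is the only failure at $u$, then $x,p,q$ are relevant
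there, and by symmetry $\sigma_u=(x\,p\,q)$. Fail $ut,vt,vq$. A packet starting at $q$
loops through $q,u,x,v,p,u,q,\dots$

\emph{Subdivided $K_{2,4}$.} With no failure at $x$, all its neighbors are relevant,
and by symmetry $\sigma_x=(u\,p\,q\,r)$. Fail $vt,vq$. A packet starting at $q$ loops
through $q,x,r,v,p,x,q,\dots$
\end{proof}

\section{Preprocessing}\label{sec:pre}

Three reductions prepare the other direction. A rooted graph is \emph{obstruction-free}
if it has no obstruction as a rooted minor.

\subsection{Planarity}

\begin{lemma}\label{lem:planar}
A connected obstruction-free rooted graph is planar.
\end{lemma}

\begin{proof}
Otherwise it has a $K_5$ or $K_{3,3}$ minor. By connectivity, one branch set can be
extended to contain $t$. Deleting a link at the root leaves \Kf{} or \Kt.
\end{proof}

\subsection{Cut Nodes}

Consider the blocks of the component of $t$. Each is a single link or is 2-connected.
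Root each block $B$ at its node $r_B$ closest to $t$. Every node $v\ne t$ of the
component is a non-root node of exactly one block $B(v)$, and every $v$-$t$-path begins
with a path in $B(v)$ from $v$ to $r_{B(v)}$.

\begin{lemma}\label{lem:blocks}
Each $(B,r_B)$ is a rooted minor of $(G,t)$. If each $(B,r_B)$ has a perfectly
resilient skipping pattern, then so does $(G,t)$.
\end{lemma}

\begin{proof}
For the first claim, contract a shortest $t$-$r_B$-path and delete everything else
outside $B$. For the second, let $v$ use its lists from $B(v)$, append its other links
to each list, and treat in-ports outside $B(v)$ like $\bot$. Nodes outside the
component of $t$ get arbitrary lists. A packet whose source $s$ is still connected to
$t$ stays in $B(s)$ until it reaches $r_{B(s)}$, and then continues as if it had
started there. The claim follows by induction on the distance from $s$ to $t$ in $G$.
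\end{proof}

\subsection{Separating Links}

Let $G$ be 2-connected, and let $S$ be its set of separating links. We call
$G\setminus S$ the \emph{core} of $G$.

\begin{lemma}\label{lem:separating}
Let $S'\subseteq S$, and let $X$ consist of at most one node or of the two ends of a
link of $G$. Then $(G\setminus S')-X$ and $G-X$ have the same components. In
particular, $G\setminus S'$ is 2-connected, and the core has no separating link.
\end{lemma}

\begin{proof}
Delete the links of $S'$ one at a time. Suppose that the claim holds, for all $X$, for
the current graph $G'$, and let $uv$ be the next link. Then $G'$ is 2-connected, and
$G'-u-v$ has the same components as $G-u-v$. There are at least two of them, and each
is adjacent in $G'$ to both $u$ and $v$. If $X$ contains $u$ or $v$, then deleting $uv$
does not change $G'-X$. Otherwise $X$ meets at most one of these components, and a
$u$-$v$-path through another one replaces $uv$.
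\end{proof}

\begin{proposition}\label{prop:frame}
If the core of $G$ has a good embedding, then $(G,t)$ has a frame.
\end{proposition}

\begin{proof}
Start from the good embedding and consider each link of $S$ once. If its ends lie on a
common bad face of the current graph, draw it in that face. Otherwise leave it out as a
shortcut. Each insertion splits a bad face into two bad faces and changes neither the
other faces nor the neighbors of $t$. Hence the embedding stays good, and the ends of a
shortcut never come to share a bad face. The remaining requirements hold by
Lemma~\ref{lem:separating}.
\end{proof}

\section{Structural Analysis}\label{sec:structure}

It remains to show that an obstruction-free core has a good embedding. All four
obstructions arise in the next lemma, which does not use an embedding.

\begin{lemma}\label{lem:cycle}
Let $(G,t)$ be 2-connected, obstruction-free, and without separating links. Let $C$ be
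a cycle in $G-t$, and let $Z$ be a component of $G-V(C)$ with $t\notin Z$. Then $C$ has
a subpath $R$ that contains all neighbors of $t$ and has no inner node in $N(Z)$.
\end{lemma}

\begin{proof}
Let $D$ be the component of $G-V(C)$ containing $t$. By 2-connectivity, each of $N(D)$
and $N(Z)$ consists of at least two nodes of $C$. The nodes of $N(Z)$ divide $C$ into
paths, which we call \emph{segments}. A segment includes its two ends.

Suppose first that no segment contains $N(D)$. If $N(D)$ and $N(Z)$ share three nodes,
contract $C$ to a triangle on them, and contract $D$ and $Z$ to single nodes. This
gives \Kf. Otherwise $C$ has four distinct nodes $d,a,d',b$, in this cyclic order, with
$d,d'\in N(D)$ and $a,b\in N(Z)$. Indeed, if some $d\in N(D)$ is an inner node of a
segment, take its ends $a,b$ and a node $d'\in N(D)$ outside it. If there is no such
$d$, then $N(D)$ consists of two nodes of $N(Z)$ that are not consecutive in $N(Z)$.
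Contracting $C$ to a cycle on the four nodes, and $D$ and $Z$ to single nodes, gives
\Kt.

So some segment $Q$, with ends $a$ and $b$, contains $N(D)$. The other $a$-$b$-path
$Q'$ in $C$ contains $N(Z)$. Let $R$ be the shortest subpath of $Q$ containing $N(D)$,
and let $x,y$ be its ends, with $x$ closer to $a$. Both $Q'$ and $R$ have inner nodes,
since otherwise the link $ab$ or the link $xy$ would separate $Z$ from $D$. If
$D=\{t\}$, then $R$ is as required.

Suppose that $D\ne\{t\}$. As $G-t$ is connected, some $w\in D\setminus\{t\}$ has a
neighbor on $C$. Let $T$ be the component of $G[D]-w$ containing $t$. The set
$D\setminus T$ is connected and contains $w$, and $T$ has a neighbor on $C$ because
$G-w$ is connected. Now contract
\begin{itemize}
\item $T$ to $t$, and $D\setminus T$ to $w$;
\item the part of $Q$ from $a$ to $x$ to $x$, and the part from $y$ to $b$ to $y$;
\item the inner nodes of $Q'$ to a node $p$, the set $Z$ to a node $q$, and the inner
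nodes of $R$ to a node $r$.
\end{itemize}
In the resulting minor, $tw$ is a link, and $x$ and $y$ are both adjacent to $p,q,r$.
Each of $x,y$ has a neighbor in $\{t,w\}$, and each of $t,w$ has a neighbor in
$\{x,y,r\}$.

If one of $x,y$ is adjacent to $t$ and the other to $w$, then we have the \sK.
Otherwise one of $t,w$ is adjacent to both $x$ and $y$, and the other is adjacent to
neither, and hence to $r$. If $t$ is adjacent to $x$ and $y$, then we have \Ktf, with
the path $r,w,t$. If $w$ is adjacent to $x$ and $y$, then the links between $\{x,y\}$
and $\{p,r,w\}$ and the path $r,t,w$ form \Kt. Each case is a contradiction.
\end{proof}

\begin{lemma}\label{lem:good}
Let $(G,t)$ be 2-connected, obstruction-free, and without separating links. Then every
planar embedding of $G$ is good.
\end{lemma}

\begin{proof}
Let $z$ be a node, and shade the faces incident to $z$. If $t$ lies on a shaded face,
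then that face is good, so assume it does not. The links with exactly one shaded side
form a subgraph in which all degrees are even and $z$ and $t$ have degree zero.
Decompose this subgraph into link-disjoint cycles. A curve in general position from $z$
to $t$ starts in a shaded face and ends in an unshaded one, so it crosses these cycles
an odd number of times in total. Hence one of them, say $C$, has $z$ and $t$ on
different sides. Call the side of $z$ the interior.

Every link of $C$ borders a shaded face, and this face lies in the interior. Therefore
no path of $G-z$ joins two nodes of $C$ through the interior: it would cut the interior
in two, and the links of $C$ on the part without $z$ would border no shaded face. So
$C$ has no chord in the interior. By 2-connectivity, the component $Z$ of $G-V(C)$
containing $z$ is also the only component there.

Take the path $R$ that Lemma~\ref{lem:cycle} gives for $C$ and $Z$. No link leads from
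an inner node of $R$ into the interior, so all links of $R$ border the same interior
face. This face is shaded and contains all neighbors of $t$. It is thus a good face at
$z$.
\end{proof}

\begin{theorem}\label{thm:faces}
For a 2-connected rooted graph $(G,t)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $(G,t)$ is perfectly resilient.
\item[(ii)] $(G,t)$ is obstruction-free.
\item[(iii)] The core of $G$ is planar, and all its planar embeddings are good.
\item[(iv)] The core of $G$ has a good embedding.
\item[(v)] $(G,t)$ has a perfectly resilient skipping pattern.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:obstructions} shows that (i) implies (ii). Under (ii), the core
is obstruction-free, and by Lemma~\ref{lem:separating} it is 2-connected and has no
separating link. So Lemmas~\ref{lem:planar} and~\ref{lem:good} give (iii), and hence
(iv). Propositions~\ref{prop:frame} and~\ref{prop:routing} lead from (iv) to (v), and
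(v) implies (i).
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:structure}]
One direction is Proposition~\ref{prop:obstructions}. Conversely, let $(G,t)$ be
obstruction-free. By Lemma~\ref{lem:blocks}, so is each rooted block $(B,r_B)$. Each of
them has a perfectly resilient skipping pattern, trivially if $B$ is a single link and
by Theorem~\ref{thm:faces} otherwise. Lemma~\ref{lem:blocks} combines these patterns
into one for $(G,t)$.
\end{proof}

\section{Algorithms}\label{sec:alg}

The only step that is not obviously fast enough is finding the separating links.

\begin{lemma}\label{lem:chords}
The separating links of a 2-connected plane rooted graph can be listed in linear time.
\end{lemma}

\begin{proof}
We claim that, for a link $uv$, the graph $G-u-v$ is disconnected if and only if $uv$
is a chord of a cycle bounding a face. If it is such a chord, then $uv$ and a curve
through the face form a closed curve that meets $G$ only in $uv$ and its ends and has
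nodes on both sides. Conversely, let $G-u-v$ be disconnected. Each component is
adjacent to $u$, so two consecutive links at $u$, both different from $uv$, lead into
different components. The cycle bounding the face at that corner must pass through $v$,
and it does not use $uv$. This proves the claim.

To list the chords, repeatedly remove a node of degree at most five, orienting its
remaining links away from it. Then, for each face, number the nodes along its cycle,
and check which of the at most five links leaving each of them are chords. The time is
linear in the total length of the faces. Finally, discard the chords at the root.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:algo}]
For \prd, explore the component of $t$. Reject as soon as more than $3n$ links are
found, and also if the component is not planar. This is correct by
Lemmas~\ref{lem:minor} and~\ref{lem:planar} and Proposition~\ref{prop:obstructions}.
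Compute the rooted blocks, whose total size is $O(n)$. Embed each 2-connected block
$(B,r_B)$ and delete its separating links using Lemma~\ref{lem:chords}. Traverse each
face of the resulting core, and mark it as good if it contains $r_B$ or as many
neighbors of $r_B$ as $r_B$ has in $B$. Accept if, in each of these cores, every node
lies on a marked face. This takes $O(n)$ time. It is correct by
Theorem~\ref{thm:faces} and Lemmas~\ref{lem:minor} and~\ref{lem:blocks}.

For \prs, run this test first and stop if it rejects. Otherwise consider a 2-connected
block with $k$ nodes, and hence $O(k)$ links. The frame of
Proposition~\ref{prop:frame} is built by scanning the faces once for each separating
link. For each shortcut $e$, one graph search finds $L_e$, the entries, and the exits.
We then sort the shortcuts at each entry. All this takes $O(k^2)$ time. The component
of $t$ has at most $\min\{n,m+1\}$ nodes, so the sum over all blocks is $O(nm)$. After
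that, each list of Proposition~\ref{prop:routing} and Lemma~\ref{lem:blocks} is written
in time linear in its length. The total length is at most
$\sum_v(\deg(v)+1)\deg(v)=O(nm)$.
\end{proof}

\section{Conclusion}

Once the blocks are split and the separating links are removed, perfect resilience
amounts to every node lying on a face with the target or with all its neighbors. The
forbidden rooted minors, the sufficiency of skipping patterns, and both running times
follow from this condition. Our proof depends on planarity, so it does not carry over
directly to rules that see the source or rewrite header bits. It would be interesting
to know whether those models have a comparably simple certificate.

\end{document}
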